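\documentclass[letterpaper,12pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\uc}{\textnormal{\textsc{uc}}}
\newcommand{\eps}{\varepsilon}

\title{A maximum principle for actions\\ in the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vir\'ag and Wu showed that the real-valued top lines of actions in the Airy line ensemble are exactly the real-valued functions of the form
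$$y\mapsto \sup_{x\ge 0}\,[f(x)+\cS(x,y)],$$
where $\cS$ is the Airy sheet. We give a short proof based on a three-point maximum principle. It uses no infinite geodesics and no tail estimates. Its only probabilistic inputs are the defining properties of the Airy sheet and the stationarity of the Airy process.
\end{abstract}

\section{Introduction}

The parabolic Airy line ensemble $\cA=(\cA_1,\cA_2,\ldots)$ of \citet{PS} and \citet{CH} is a random sequence of continuous functions that arises at the edge of many models in the KPZ class. \citet{DOV} constructed the Airy sheet $\cS$ from it: for $x>0$, the increments of $\cS(x,\cdot)$ are limits of differences of last passage values across $\cA$, with a starting point that escapes to infinity along a parabola determined by $x$. \citet{VW} then described the sheet through a local equation, and used this description to prove convergence to $\cS$ for last passage and polymer models.

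Our aim is to give an elementary proof of the theorem on which their method rests. For a function $T:\R\times\N\to[-\infty,\infty]$, write $T_k=T(\cdot,k)$. Such a function is an {\bf $\cA$-action} if it solves the {\bf action recursion}
\begin{equation}\label{e:intro}
T_k(b)=\bigl(T_k(a)+\cA_k(b)-\cA_k(a)\bigr)\vee\sup_{z\in[a,b]}\bigl(T_{k+1}(z)+\cA_k(b)-\cA_k(z)\bigr)
\end{equation}
for all real $a<b$ and all $k\in\N=\{1,2,\ldots\}$. No regularity of $T$ is assumed. We write $\uc_+$ for the upper semicontinuous functions $f:[0,\infty)\to[-\infty,\infty)$, and put
$$
\cS(f,y)=\sup_{x\ge0}\,[f(x)+\cS(x,y)].
$$
Throughout, $\cA$ and $\cS$ are coupled as in the definition of the sheet, recalled in Section~\ref{s:airy}.

\begin{theorem}[\citealp{VW}, Theorem 1.1]\label{t:main}
With probability one,
$$
\{T_1: T\text{ is an $\cA$-action},\ T_1\text{ is real-valued}\}
=\{\cS(f,\cdot): f\in\uc_+,\ \cS(f,\cdot)\text{ is real-valued}\}.
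$$
\end{theorem}

We treat this as a statement about convexity. A real function $D$ on an interval is {\bf quasiconvex} if
$$
D(b)\le D(a)\vee D(c)\qquad\text{whenever } a<b<c.
$$
Call $h:\R\to\R$ {\bf $\cS$-convex} if $h-\cS(0,\cdot)$ is nondecreasing and $h-\cS(x,\cdot)$ is quasiconvex for every $x\ge0$. With $xy$ in place of $\cS(x,y)$, this would describe the nondecreasing convex functions, which are the suprema of their supporting lines. The same picture holds for the sheet, and the proof yields a third description of the set in Theorem~\ref{t:main}.

\begin{corollary}\label{c:main}
With probability one, a function $h:\R\to\R$ is the top line of an $\cA$-action if and only if it is $\cS$-convex. In this case $h=\cS(f,\cdot)$ for
\begin{equation}\label{e:f}
f(x)=\inf_{y\in\R}\,[h(y)-\cS(x,y)].
\end{equation}
\end{corollary}

The proof in \citet{VW} goes through infinite geodesics. It replaces an action by its upper semicontinuous version, traces a geodesic back from every point, and decomposes the top line into the Busemann functions of these geodesics. The quadrangle inequality and a global shape estimate for $\cS$ then show that each geodesic has a direction, and identify its Busemann function. The reverse inclusion uses the infinite geodesics with prescribed directions built by \citet{SV}. We replace these steps by three observations:
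\begin{itemize}
\item An action minus the last passage value from a fixed point is quasiconvex on the top line. This is an induction over finitely many lines, and it gives $\cS$-convexity in the limit.
\item An $\cS$-convex function is touched from below, at any given point, by some $\cS(x,\cdot)$ plus a constant. This follows from the connectedness of $[0,\infty)$.
\item The action recursion survives pointwise upper limits. This extends $\cS(x,\cdot)$ to an action without proving that anything converges below the top line.
\end{itemize}

Several of the ideas are borrowed from other settings. Testing a solution against distances from a point is the comparison with cones of \citet{CEG}, and our induction is a max-plus relative of the variation diminishing property, see \citet{Karlin}. Convexity with respect to a family of curves goes back to \citet{Beck}, and \eqref{e:f} is the $c$-transform of optimal transport, see \citet[Chapter 5]{Villani}. Limits of normalized distances, and representations of solutions as their suprema, are the subject of max-plus Martin boundary theory \citep{AGW}. For the directed landscape, representations of this kind were recently proved by \citet{RS} and \citet{BBS}. Infinite geodesics in $\cA$ are studied further by \citet{TS}, and \citet{DS} construct the sheet through a different coupling with $\cA$. None of these results is used below.

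Sections~\ref{s:basics} and~\ref{s:limits} are deterministic. They contain the maximum principle (Proposition~\ref{p:max}) and the result on upper limits (Proposition~\ref{p:limsup}). In Section~\ref{s:airy} we apply them to the Airy line ensemble and prove Theorem~\ref{t:main} and Corollary~\ref{c:main}.

\section{Basics of actions and cones}\label{s:basics}

This section leads to Proposition~\ref{p:max}, which compares an action with last passage values from a single point. Subsection~\ref{ss:def} sets up the two objects, and Subsection~\ref{ss:max} makes the comparison. Here and in Section~\ref{s:limits}, we fix an arbitrary sequence of continuous functions $A_k:\R\to\R$, $k\in\N$.

\subsection{Actions and last passage percolation}\label{ss:def}

It is convenient to subtract the value of the $k$th line at $b$ from both sides of \eqref{e:intro}.

\begin{definition}
An {\bf action} is a function $T:\R\times\N\to[-\infty,\infty]$ such that
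\begin{equation}\label{e:rec}
(T_k-A_k)(b)=(T_k-A_k)(a)\vee\sup_{[a,b]}\,(T_{k+1}-A_k)
\end{equation}
for all $a<b$ and $k\in\N$.
\end{definition}

Every action therefore has the following two properties:
\begin{equation}\label{e:mono}
T_k-A_k\text{ is nondecreasing},\qquad (T_{k+1}-A_k)(z)\le (T_k-A_k)(y)\quad\text{for } z\le y.
\end{equation}

For $u\le y$ and $k\le n$, the {\bf last passage value} from $(u,n)$ to $(y,k)$ is
$$
A\bigl((u,n)\to(y,k)\bigr)=\max_{u=z_{n+1}\le z_n\le\cdots\le z_k=y}\ \sum_{j=k}^n\bigl(A_j(z_j)-A_j(z_{j+1})\bigr).
$$
We set it to $-\infty$ for all other $(y,k)$.

\begin{definition}
A {\bf cone} with apex $(u,n)$ is a function $U=\lambda+A((u,n)\to\cdot\,)$ on $\R\times\N$, where $\lambda\in\R$.
\end{definition}

For such a cone, $U_n-A_n$ is constant on $[u,\infty)$. Separating the term $j=k$ in the sum gives
\begin{equation}\label{e:cone}
(U_k-A_k)(y)=\max_{[u,y]}\,(U_{k+1}-A_k),\qquad y\ge u,\quad k<n.
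\end{equation}
Thus $U_1,\ldots,U_n$ are finite and continuous on $[u,\infty)$, and $U$ satisfies \eqref{e:rec} for $k<n$ and $u\le a<b$.

\subsection{A maximum principle}\label{ss:max}

\begin{proposition}\label{p:max}
Let $T$ be an action with $T_1$ real-valued, and let $U$ be a cone with apex $(u,n)$. Then $T_1-U_1$ is quasiconvex on $[u,\infty)$.
\end{proposition}

\begin{proof}
We show by downward induction on $k=n,\ldots,1$ that
$$
I_k=\{y\ge u: T_k(y)\le U_k(y)\}
$$
is an interval, possibly empty. Since any constant can be added to $U$, it will follow that all sublevel sets of $T_1-U_1$ are intervals, which is quasiconvexity.

On $[u,\infty)$, the function $T_n-A_n$ is nondecreasing and $U_n-A_n$ is constant, so $I_n$ is an interval.

Suppose that $k<n$ and that $I_{k+1}$ is an interval. Let $a<b<c$ with $a,c\in I_k$. For $y\in\{a,c\}$, let $y'\in[u,y]$ attain the maximum in \eqref{e:cone}. By \eqref{e:mono},
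$$
(T_{k+1}-A_k)(y')\le(T_k-A_k)(y)\le(U_k-A_k)(y)=(U_{k+1}-A_k)(y').
$$
Hence $a',c'\in I_{k+1}$.

If $c'\le b$, then the maximum in \eqref{e:cone} is the same for $y=b$ and $y=c$, so
$$
(T_k-A_k)(b)\le(T_k-A_k)(c)\le(U_k-A_k)(c)=(U_k-A_k)(b).
$$
If $c'>b$, then $[a,b]\subset[a',c']\subset I_{k+1}$. So $T_{k+1}\le U_{k+1}$ on $[a,b]$, and also $T_k(a)\le U_k(a)$. The right side of \eqref{e:rec} is then no larger for $T$ than for $U$. In both cases $b\in I_k$.
\end{proof}

\section{Limits of actions}\label{s:limits}

In this section we record how to make new actions. Adding a real constant to an action preserves \eqref{e:rec}. So does taking the pointwise supremum of a nonempty family of actions, because suprema commute with each other; this was noted in \citet[Lemma 2.2]{VW}. Upper limits are almost as easy.

\begin{proposition}\label{p:limsup}
Let $u_n\to-\infty$, and suppose that $T^n:\R\times\N\to[-\infty,\infty]$ satisfies \eqref{e:rec} for $k<n$ and $u_n\le a<b$. Then the pointwise upper limit $T=\limsup_nT^n$ is an action.
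\end{proposition}

This applies to any sequence of actions, and to any sequence of cones with apexes $(u_n,n)$.

\begin{proof}
Fix $k$ and $a<b$, and consider only $n>k+1$ with $u_n\le a$. Set $g_n=T^n_{k+1}-A_k$ and $g=\limsup_n g_n=T_{k+1}-A_k$. Upper limits commute with finite maxima, so \eqref{e:rec} passes from $T^n$ to $T$ once we show
$$
\limsup_{n\to\infty}\,\sup_{[a,b]}g_n=\sup_{[a,b]}g.
$$
The inequality $\ge$ holds for any sequence of functions. For the other one, let $\eps>0$ and choose $a=z_0<\cdots<z_m=b$ so that $A_{k+1}-A_k$ oscillates by at most $\eps$ on each $[z_{i-1},z_i]$. We have
$$
g_n=(T^n_{k+1}-A_{k+1})+(A_{k+1}-A_k),
$$
and the first term is nondecreasing on $[a,b]$ by \eqref{e:rec} on line $k+1$. Hence $g_n\le g_n(z_i)+\eps$ on $[z_{i-1},z_i]$, and
\[
\limsup_{n\to\infty}\,\sup_{[a,b]}g_n\le\max_{1\le i\le m}g(z_i)+\eps\le\sup_{[a,b]}g+\eps.\qedhere
\]
\end{proof}

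\section{Actions and the Airy sheet}\label{s:airy}

We now take $A=\cA$. Subsection~\ref{ss:main} reduces Theorem~\ref{t:main} and Corollary~\ref{c:main} to three implications, which are proved in Subsection~\ref{ss:props}.

We first list everything that we take from the literature. The lines of $\cA$ are continuous, and $\cA_1(y)+y^2$ is stationary \citep{PS,CH}. By Definition 1.2 and Theorem 1.3 of \citet{DOV}, the Airy sheet is a random continuous function $\cS:\R^2\to\R$ with the following properties.
\begin{itemize}
\item[(S1)] For every $t\in\R$, the function $\cS(\cdot+t,\cdot+t)$ has the same law as $\cS$.
\item[(S2)] It is coupled with $\cA$ so that, almost surely, $\cS(0,\cdot)=\cA_1$ and for all rational $x>0$ and all rational $y,z$,
$$
\cA\bigl(p_n^x\to(y,1)\bigr)-\cA\bigl(p_n^x\to(z,1)\bigr)=\cS(x,y)-\cS(x,z)
$$
for all large enough $n$. Here $p_n^x=(-\sqrt{n/(2x)},n)$.
\end{itemize}
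For rational $x>0$, let $U^{x,n}$ be the cone with apex $p_n^x$ normalized by $U^{x,n}_1(0)=\cS(x,0)$.

\begin{lemma}\label{l:inputs}
With probability one:
\begin{itemize}
\item[\textup{(a)}] $U^{x,n}_1(y)\to\cS(x,y)$ as $n\to\infty$, for all rational $x>0$ and all $y\in\R$;
\item[\textup{(b)}] for every $y\in\R$ there is $z>y$ with $\sup_{x\ge0}\,[\cS(x,z)-\cS(x,y)]=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functions $U^{x,n}_1-\cA_1$ are nondecreasing. By (S2) they converge at rational points to the continuous function $\cS(x,\cdot)-\cA_1$. Hence they converge everywhere, and the limit is nondecreasing.

(b) By (S1) and (S2), $\cS(x,y)$ has the law of $\cA_1(y-x)$, so $\cS(x,y)+(x-y)^2$ has the law of $\cA_1(0)$. For a fixed integer $m$, the variables
$$
\cS(x,m+1)-\cS(x,m)-(2x-2m-1),\qquad x\in\N,
$$
are differences of two variables with this law, so they are tight. Thus $\cS(x,m+1)-\cS(x,m)\to\infty$ in probability as $x\to\infty$. Almost surely, then, its supremum over $x\in\N$ is infinite for every integer $m$. Given $y$, take $m\ge y$ and $z=m+1$. The claim follows because $\cS(x,m)-\cS(x,y)\ge\cA_1(m)-\cA_1(y)$ for all $x\in\N$, by the monotonicity in the proof of (a).
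\end{proof}

For the rest of the paper, we fix a realization for which (S2) and the conclusions of Lemma~\ref{l:inputs} hold. The remaining arguments are deterministic, so they apply to all $T$, $h$ and $f$ at once.

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

\begin{proposition}\label{p:1}
If $T$ is an $\cA$-action and $T_1$ is real-valued, then $T_1$ is $\cS$-convex.
\end{proposition}

\begin{proposition}\label{p:2}
If $h:\R\to\R$ is $\cS$-convex, then the function $f$ in \eqref{e:f} belongs to $\uc_+$, and $h=\cS(f,\cdot)$.
\end{proposition}

\begin{proposition}\label{p:3}
If $f\in\uc_+$ and $\cS(f,\cdot)$ is real-valued, then $\cS(f,\cdot)=T_1$ for some $\cA$-action $T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
Consider three properties of a function $h:\R\to\R$: it is the top line of an $\cA$-action; it is $\cS$-convex; it equals $\cS(f,\cdot)$ for some $f\in\uc_+$. By Propositions~\ref{p:1}--\ref{p:3}, each implies the next, cyclically, so they are equivalent. Proposition~\ref{p:2} also shows that $f$ can be taken as in \eqref{e:f}.
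\end{proof}

\subsection{Proofs of Propositions~\ref{p:1}, \ref{p:2} and \ref{p:3}}\label{ss:props}

\begin{proof}[Proof of Proposition~\ref{p:1}]
The function $T_1-\cS(0,\cdot)=T_1-\cA_1$ is nondecreasing by \eqref{e:mono}. Fix $a<b<c$ and a rational $x>0$. For large $n$, the apex $p_n^x$ lies to the left of $a$, so Proposition~\ref{p:max} gives $D(b)\le D(a)\vee D(c)$ for $D=T_1-U^{x,n}_1$. By Lemma~\ref{l:inputs}(a), the same inequality holds for $D=T_1-\cS(x,\cdot)$. It extends to all $x\ge0$ by the continuity of $\cS$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:2}]
Write $D_x=h-\cS(x,\cdot)$, so that $f(x)=\inf_y D_x(y)$. As an infimum of continuous real functions of $x$, the function $f$ belongs to $\uc_+$. Its definition gives $\cS(f,\cdot)\le h$. To prove equality at a given $y$, it suffices to find $x\ge0$ such that $D_x$ attains its minimum at $y$, since then $f(x)+\cS(x,y)=h(y)$. In other words, we need a common point of the sets
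\begin{align*}
L&=\{x\ge0: D_x(y)\le D_x(a)\text{ for all }a<y\},\\
R&=\{x\ge0: D_x(y)\le D_x(c)\text{ for all }c>y\}.
\end{align*}
Both sets are closed, since $\cS$ is continuous. They cover $[0,\infty)$: for $x$ outside both, there would be $a<y<c$ with $D_x(y)>D_x(a)\vee D_x(c)$, contrary to quasiconvexity.

We have $0\in R$, since $D_0$ is nondecreasing. With $z>y$ as in Lemma~\ref{l:inputs}(b), some $x\ge0$ satisfies $\cS(x,z)-\cS(x,y)>h(z)-h(y)$. This $x$ is not in $R$, so it is in $L$. Thus $L$ and $R$ are nonempty closed sets that cover the connected set $[0,\infty)$, and they must intersect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:3}]
For rational $x>0$, set $T^x=\limsup_nU^{x,n}$. By Proposition~\ref{p:limsup} and Lemma~\ref{l:inputs}(a), this is an $\cA$-action with top line $\cS(x,\cdot)$. For any other $x\ge0$, choose positive rationals $x_n\to x$ and set $T^x=\limsup_nT^{x_n}$. By Proposition~\ref{p:limsup} and the continuity of $\cS$, this too is an $\cA$-action with top line $\cS(x,\cdot)$.

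We finish by superposition, as in \citet{VW}. Since $\cS(f,\cdot)$ is real-valued, $f$ is not identically $-\infty$. Hence
$$
T=\sup_{x\ge 0\,:\,f(x)>-\infty}\,[f(x)+T^x]
$$
is the supremum of a nonempty family of $\cA$-actions. So it is an $\cA$-action, and its top line is $\cS(f,\cdot)$.
\end{proof}

\end{document}
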